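\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ra}{\rightarrow}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}

\begin{document}

\title{A short proof of Pauls' nonembedding theorems for nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Pauls' theorem that a nonabelian simply
connected nilpotent Lie group has no quasi-isometric embedding into a
space of nonpositive, or of nonnegative, Alexandrov curvature. The
proof combines Mal'cev's semigroup law with a four point inequality and
Fekete's lemma. It uses no differentiation theorem, measure theory or
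asymptotic cones. Pauls' local theorem for Carnot-Carath\'eodory
metrics follows by rescaling.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with a theorem of Pauls \cite{Pau}, according to
which the large scale geometry of a nonabelian nilpotent Lie group is
incompatible with curvature of either sign. We write $|xy|$ for the
distance in a target metric space $X$. A map $f:(G,d) \ra X$ is a
quasi-isometric embedding if there are constants $L \ge 1$ and $C \ge 0$
with
\[ L^{-1}d(x,y)-C \le |f(x)f(y)| \le Ld(x,y)+C \qquad (x,y \in G), \]
and it is biLipschitz if one can take $C=0$. As in \cite{Pau}, Lie
groups are always connected and simply connected. The two main results
of that paper are the following.

\begin{MThm}\label{A}
No nonabelian nilpotent Lie group with a left invariant Riemannian
metric embeds quasi-isometrically in a $CAT_0$ space.
\end{MThm}

\begin{MThm}\label{B}
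No nonabelian nilpotent Lie group with a left invariant Riemannian
metric embeds quasi-isometrically in a $CBB_0$ space.
\end{MThm}

Here $CAT_\kappa$ and $CBB_\kappa$ refer to complete spaces with
curvature at most $\kappa$ and at least $\kappa$, respectively, in the
sense of triangle comparison, and $CBA_\kappa$ means locally
$CAT_\kappa$. The theorems are coarse counterparts of Wolf's result
\cite{Wol} that such metrics have sectional curvatures of both signs.
Pauls derives them from a local statement, which we also prove.

\begin{MThm}\label{C}
Let $G$ be a nonabelian graded nilpotent Lie group with a left invariant
Carnot-Carath\'eodory metric. No nonempty open set $U \subset G$ has a
biLipschitz embedding into a $CBA_\kappa$ space or a $CBB_\kappa$ space.
\end{MThm}

The original proof passes to the asymptotic cone by Pansu's theorem
\cite{Pan}, establishes almost everywhere metric differentiability along
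horizontal lines by a Vitali covering argument, and then passes to
tangent cones. It concludes with convexity of the distance in the
$CAT_0$ case and with the splitting theorem in the $CBB_0$ case. Li
\cite{Li14} gave a quantitative proof, based on coarse differentiation
over Christ cubes. For linear targets there are other arguments, using
cocycles \cite{CTV} or the Radon-Nikod\'ym property \cite{CK,LN}.

The work closest to ours is a second paper of Li \cite{Li16}. He maps a
recursively defined sequence of Laakso-type graphs into the Heisenberg
group, estimates their distortion, and deduces that this group is not
Markov $p$-convex for $p<4$. See Gartland \cite{Gar} for groups of higher
step. Since $CBB_0$ spaces are Markov $2$-convex, this approach, together
with Pansu's theorem, gives another route to Theorem \ref{B}. We take
from \cite{Li16} the underlying geometric idea: the two sides of a thin
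parallelogram, lifted to the group, are separated by the square root of
its area. Testing a nearly maximally stretched pair of points against a
quadrilateral or a fork is also a classical device; see
\cite{Enf,LP,Mat}.

We now outline the argument. By a law of Mal'cev \cite{Mal} and of
Neumann and Taylor \cite{NT}, two paths in $G$ which branch, one taking
the step $ab$ and the other the step $ba$, can be made to meet again
after a bounded number of further steps of these two kinds. One
application of a four point inequality to this bigon bounds
$d(ab,ba)^2$ in terms of how far the image paths are from being straight.
In terms of a stable seminorm on the abelianization, built from $f$ in
the manner of the limit norm of \cite{Pan}, the bound becomes
\begin{equation}\label{key}
|\omega(\xi,\eta)| \le K\bigl(\|\xi\|+\|\eta\|\bigr)
\bigl(\|\xi\|+\|\eta\|-\|\xi+\eta\|\bigr),
\end{equation}
where $\omega \neq 0$ is an alternating form given by the Lie bracket.
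A telescoping sum shows that no seminorm satisfies \eqref{key}. To our
knowledge, this use of Mal'cev's law and the reduction to \eqref{key} are
new. They replace both differentiation and the recursive construction of
graphs by a single bigon, which lies in $G$ itself whatever the
nilpotency class and whether or not $G$ is graded. We do not recover
Pauls' differentiability theorem or Li's quantitative bounds.

Sections \ref{Nil} and \ref{Met} prove the two facts about $G$ that we
need. Section \ref{Main} contains the main argument, which applies to any
metric space satisfying one of two four point inequalities. Section
\ref{Curv} recalls why curvature bounds imply these inequalities, and
Section \ref{App} deduces Theorems \ref{A}, \ref{B} and \ref{C}.

\section{Nilpotent Lie groups}\label{Nil}
Throughout, $G$ is a nonabelian nilpotent Lie group with Lie algebra
$\g$. The exponential map $Y \mapsto e^Y$ is a diffeomorphism. Put
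$\g_2=[\g,\g]$, $\g_3=[\g,\g_2]$ and $V=\g/\g_2$. As $\g$ is nilpotent and
$\g_2 \neq 0$, we have $\g_3 \neq \g_2$. Fix a linear functional $\lambda$
on $\g$ which vanishes on $\g_3$ but not on $\g_2$. Then $\lambda([Y,Z])$
descends to a nonzero alternating bilinear form $\omega$ on $V$.

Define $\pi:G \ra V$ and $A:G \ra \R$ by $\pi(e^Y)=Y+\g_2$ and
$A(e^Y)=\lambda(Y)$. The map $\pi$ is onto, and $A(g^{-1})=-A(g)$. By the
Campbell-Baker-Hausdorff formula,
$\log(e^Ye^Z) \equiv Y+Z+\frac12[Y,Z]$ modulo $\g_3$. Hence
\begin{equation}\label{CBH}
\pi(gh)=\pi(g)+\pi(h), \qquad
A(gh)=A(g)+A(h)+\tfrac12\,\omega(\pi(g),\pi(h)).
\end{equation}

Any two elements of the Heisenberg group satisfy $ghhg=hggh$. The
following form of Mal'cev's law \cite{Mal,NT} extends this to $G$.

\begin{Lem}\label{law}
There is an integer $m \ge 4$ with the following property. For all
$g,h \in G$ there are $g_1,\dots,g_{2m},h_1,\dots,h_{2m} \in \{g,h\}$
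such that
\[ g_i=h_i \text{ for } i<m, \qquad g_m=g, \quad h_m=h, \qquad
g_1\cdots g_{2m}=h_1\cdots h_{2m}. \]
\end{Lem}
\begin{proof}
Let $G_0=G$ and $G_{k+1}=[G_k,G]$, and fix $s \ge 3$ with $G_s$ trivial.
Define words by
\[ u_0=g, \quad u_0'=h, \qquad u_{k+1}=u_ku_k', \quad u_{k+1}'=u_k'u_k. \]
If $u_k \equiv u_k'$ modulo $G_k$, then their images in $G/G_{k+1}$
differ by a central element and so commute. This says that
$u_{k+1} \equiv u_{k+1}'$ modulo $G_{k+1}$. By induction, $u_s=u_s'$ in
$G$. These two words have $2^s$ letters and begin with $g$ and $h$
respectively. Take $m=2^s-1$ and put $m-1$ copies of $g$ in front of each.
\end{proof}

\section{Left invariant metrics}\label{Met}
From now on $d$ is either a left invariant Riemannian distance or a left
invariant Carnot-Carath\'eodory distance on $G$. In the second case
$\g=\mathcal{V}^1 \oplus \dots \oplus \mathcal{V}^k$ is graded and
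generated by $\mathcal{V}^1$, and $d$ is the infimal length of paths
tangent to the left translates of $\mathcal{V}^1$, measured with a norm
on $\mathcal{V}^1$. The automorphisms $\delta_t$ which act on
$\mathcal{V}^i$ by $t^i$ then satisfy $d(\delta_tx,\delta_ty)=t\,d(x,y)$
for $t>0$. They will be needed only for Theorem \ref{C}.

In both cases $d$ is a length metric. Its balls are relatively compact,
because it dominates a left invariant, hence complete, Riemannian
distance. These two properties give the familiar bound of area by length
squared.

\begin{Lem}\label{area}
There is a constant $K_1$ such that, for all $a,b \in G$,
\[ |\omega(\pi(a),\pi(b))| \le K_1\bigl(1+d(ab,ba)\bigr)^2. \]
\end{Lem}
\begin{proof}
Let $c=(ba)^{-1}ab$. Then $d(1,c)=d(ab,ba)$, and \eqref{CBH} gives
$A(c)=A(ab)-A(ba)=\omega(\pi(a),\pi(b))$. Let
$n=\lfloor d(1,c) \rfloor+1$. Subdividing a path of length less than $n$
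from $1$ to $c$, we write $c=s_1\cdots s_n$ with $d(1,s_i) \le 1$. By
\eqref{CBH},
\[ A(c)=\sum_i A(s_i)+\frac12\sum_{i<j}\omega(\pi(s_i),\pi(s_j)). \]
Since $A$ and $\pi$ are bounded on the unit ball, $|A(c)| \le K_1n^2$.
\end{proof}

\section{Stable lengths of quasi-isometric embeddings}\label{Main}
\subsection{Definitions and two lemmas}
\begin{Def}
A metric space $X$ satisfies the quadrilateral inequality \eqref{Q},
respectively the fork inequality \eqref{F}, if for all $x,y,y',z \in X$,
\begin{align}
|xz|^2+|yy'|^2 &\le |xy|^2+|yz|^2+|xy'|^2+|y'z|^2, \tag{Q}\label{Q}\\
2|xy|^2+2|xy'|^2+|yy'|^2 &\le 8|zx|^2+4|zy|^2+4|zy'|^2. \tag{F}\label{F}
\end{align}
\end{Def}

The first is Enflo's roundness inequality \cite{Enf}, and the second
comes from Mendel and Naor \cite{MN}. Either one forces a nearly straight
bigon with a common initial segment to be thin.

\begin{Lem}\label{bigon}
Let $X$ satisfy \eqref{Q} or satisfy \eqref{F}, and let $m \ge 4$. Let
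$x_0,\dots,x_{2m}$ and $y_0,\dots,y_{2m}$ be sequences in $X$ whose
consecutive terms are at distance at most $r$. If $x_i=y_i$ for $i<m$ and
for $i=2m$, then
\[ |x_my_m|^2 \le 4mr\bigl(2mr-|x_0x_{2m}|\bigr). \]
\end{Lem}
\begin{proof}
Put $y=x_m$, $y'=y_m$, $D=|x_0x_{2m}|$ and $\epsilon=2mr-D \ge 0$. If
\eqref{Q} holds, apply it with $x=x_0$ and $z=x_{2m}$ to get
\[ |yy'|^2 \le (2mr)^2-D^2 \le 4mr\epsilon. \]
If \eqref{F} holds, take $x=x_{m-2}$ and $z=x_{m-1}$. The triangle
inequality gives $D \le (m-2)r+|xy|+mr$, so $|xy| \ge 2r-\epsilon$. Hence
$|xy|^2 \ge 4r|xy|-4r^2 \ge 4r^2-4r\epsilon$, and likewise for $|xy'|^2$.
Therefore
\[ |yy'|^2 \le 16r^2-4(4r^2-4r\epsilon)=16r\epsilon \le 4mr\epsilon.
\qedhere \]
\end{proof}

\begin{Def}
Let $f:G \ra X$ be a quasi-isometric embedding. For $g \in G$ and
$\xi \in V$, set
\[ \ell(g)=\sup_{x \in G}|f(x)f(xg)|, \qquad
\phi(\xi)=\inf_{\pi(g)=\xi}\ell(g), \qquad
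\|\xi\|=\lim_{n \ra \infty}\frac{\phi(n\xi)}{n}. \]
\end{Def}

Note that $\ell(g) \le Ld(1,g)+C<\infty$, that $\ell(g^{-1})=\ell(g)$,
and that $\ell(gh) \le \ell(g)+\ell(h)$.

\begin{Lem}\label{stable}
The limit $\|\xi\|$ exists and has the following properties.
\begin{itemize}
\item[(i)] $\|\xi+\eta\| \le \|\xi\|+\|\eta\|$, and
$\|k\xi\|=|k|\,\|\xi\|$ for integers $k$.
\item[(ii)] $\|\pi(g)\| \le \ell(g)$ for all $g \in G$.
\item[(iii)] For each $\xi \in V$ there are $a_n \in G$ with
$\pi(a_n)=n\xi$ and $\ell(a_n)/n \ra \|\xi\|$.
\end{itemize}
\end{Lem}
\begin{proof}
Since $\pi$ is a surjective homomorphism, $\phi$ is finite, nonnegative,
even and subadditive. By Fekete's lemma on subadditive sequences, the
limit exists and equals $\inf_n \phi(n\xi)/n$. In particular
$\|\xi\| \le \phi(\xi)$, which gives (ii). Part (i) follows on passing to
the limit. For (iii), choose $a_n \in \pi^{-1}(n\xi)$ with
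$\ell(a_n) \le \phi(n\xi)+1$.
\end{proof}

\subsection{Nonembedding under a four point inequality}
\begin{Thm}\label{main}
Let $(G,d)$ be as in Section \ref{Met}, and let $X$ be a metric space
which satisfies \eqref{Q} or satisfies \eqref{F}. Then there is no
quasi-isometric embedding $f:G \ra X$.
\end{Thm}
\begin{proof}
Suppose that $f$ is one. Given $a,b \in G$, put $r=\ell(a)+\ell(b)$, so
that $\ell(ab) \le r$ and $\ell(ba) \le r$. Apply Lemma \ref{law} to
$g=ab$ and $h=ba$, and call the common product $q$. For every $x \in G$
the sequences
\[ x_i=f(xg_1\cdots g_i), \qquad y_i=f(xh_1\cdots h_i)
\qquad (0 \le i \le 2m) \]
satisfy the hypotheses of Lemma \ref{bigon}. By left invariance,
$d(ab,ba) \le L(|x_my_m|+C)$. Thus Lemmas \ref{area} and \ref{bigon} give
\[ |\omega(\pi(a),\pi(b))| \le K_2\bigl(1+|x_my_m|^2\bigr)
\le K_2+4K_2mr\bigl(2mr-|f(x)f(xq)|\bigr), \]
where $K_2$ depends only on $K_1$, $L$ and $C$. Here $x$ is arbitrary, and
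by Lemma \ref{stable},
\[ \sup_{x}|f(x)f(xq)|=\ell(q) \ge \|\pi(q)\|=2m\|\pi(a)+\pi(b)\|. \]
With $K=8m^2K_2$ we obtain
\begin{equation}\label{finite}
|\omega(\pi(a),\pi(b))| \le K_2+Kr\bigl(r-\|\pi(a)+\pi(b)\|\bigr).
\end{equation}

Now let $\xi,\eta \in V$, and choose $a_n$ for $\xi$ and $b_n$ for $\eta$
as in Lemma \ref{stable}(iii). Apply \eqref{finite} to $a_n$ and $b_n$,
divide by $n^2$ and let $n \ra \infty$. Since
$(\ell(a_n)+\ell(b_n))/n \ra \|\xi\|+\|\eta\|$, the result is inequality
\eqref{key}:
\[ |\omega(\xi,\eta)| \le K\bigl(\|\xi\|+\|\eta\|\bigr)
\bigl(\|\xi\|+\|\eta\|-\|\xi+\eta\|\bigr). \]

Finally, choose $v,w \in V$ with $\omega(v,w)=1$. For integers $k \ge 1$
put $\beta_k=\|kv+w\|-k\|v\|$, so that $|\beta_k| \le \|w\|$. For
$\xi=kv$ and $\eta=kv+w$ we have $\omega(\xi,\eta)=k$ and
\[ \|\xi\|+\|\eta\| \le k(2\|v\|+\|w\|), \qquad
0 \le \|\xi\|+\|\eta\|-\|\xi+\eta\|=\beta_k-\beta_{2k}. \]
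So \eqref{key} yields
\[ 1 \le K(2\|v\|+\|w\|)(\beta_k-\beta_{2k}) \qquad \text{for all } k \ge 1. \]
The bounded sequence $\beta_1,\beta_2,\beta_4,\beta_8,\dots$ therefore
drops by at least a fixed positive amount at every step, which is
impossible.
\end{proof}

\section{Curvature bounds}\label{Curv}
It remains to recall that curvature bounds give \eqref{Q} and \eqref{F}.
This is well known for \eqref{Q}. For \eqref{F} in $CBB_0$ spaces it is
due to Austin and Naor; see \cite{BG}. We include the deduction from the
textbook four point comparisons, since we also need it for
$\kappa \neq 0$.

\begin{Lem}\label{curv}
Every $CAT_0$ space satisfies \eqref{Q}, and every $CBB_0$ space
satisfies \eqref{F}. If $X$ is $CBA_\kappa$ (resp.\ $CBB_\kappa$) and
$\theta>1$, then each point of $X$ has a neighborhood in which \eqref{Q}
(resp.\ \eqref{F}) holds with its right side multiplied by $\theta$.
\end{Lem}

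Both inequalities hold in the Euclidean plane. There the right side minus
the left side equals $|x+z-y-y'|^2$ for \eqref{Q} and
$|2x+y+y'-4z|^2$ for \eqref{F}. Let $M^2_\kappa$ be the model surface of
curvature $\kappa$. Its small balls are biLipschitz to Euclidean discs
with constants tending to $1$, so both inequalities hold up to the factor
$\theta$ for all sufficiently small quadruples in $M^2_\kappa$.

To prove the lemma, it is therefore enough to replace a quadruple in $X$
by one in $M^2_\kappa$, keeping the distances on the right side of the
inequality and not decreasing those on the left. Such a replacement at
most doubles the diameter. We need it for all quadruples in the first
assertion, and only for those in a small ball in the second.

\subsection{Curvature bounded above}
Here the replacement is exactly the four point condition
\cite[II.1.10--1.11]{BH}. It states that if $x,y,z,y'$ lie in a
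$CAT_\kappa$ space and
$|xy|+|yz|+|zy'|+|y'x|<2\operatorname{diam}M^2_\kappa$, then some
quadruple in $M^2_\kappa$ has the same four side lengths and has
diagonals of length at least $|xz|$ and $|yy'|$.

\subsection{Curvature bounded below}
If $z$ coincides with one of $x,y,y'$, use a comparison triangle.
Otherwise we use the four point form of the $CBB_\kappa$ condition
(\cite[\S\S 2--3]{BGP}, \cite[Chapter 8]{AKP}). It states that the angles
at $z$ of the comparison triangles in $M^2_\kappa$ for $xzy$, $yzy'$ and
$y'zx$, when defined, have sum at most $2\pi$. Increase these angles
within $[0,\pi]$ until their sum is $2\pi$. From a point of $M^2_\kappa$,
draw segments of lengths $|zx|$, $|zy|$ and $|zy'|$ making the increased
angles with one another. By the law of cosines, the distances between
their endpoints are at least $|xy|$, $|yy'|$ and $|y'x|$. This proves
Lemma \ref{curv}. \qed

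\section{Applications of Theorem \ref{main}}\label{App}
\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Lemma \ref{curv} the target satisfies \eqref{Q} or \eqref{F}, so
Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $f:U \ra X$ be $L$-biLipschitz, where $X$ is $CBA_\kappa$ (resp.\
$CBB_\kappa$). After a left translation we may assume that $1 \in U$. For
$x,y \in G$, the number
\[ \rho_n(x,y)=n\,|f(\delta_{1/n}x)\,f(\delta_{1/n}y)| \]
is defined for all large $n$ and lies between $L^{-1}d(x,y)$ and
$Ld(x,y)$. Let $\rho(x,y)$ be the limit of this bounded sequence along a
fixed nonprincipal ultrafilter. Then $\rho$ is a metric on $G$ with
$L^{-1}d \le \rho \le Ld$.

For every $x \in G$ we have $f(\delta_{1/n}x) \ra f(1)$. Hence, given four
points of $G$ and $\theta>1$, Lemma \ref{curv} shows that for large $n$
their $\rho_n$-distances satisfy \eqref{Q} (resp.\ \eqref{F}) up to the
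factor $\theta$. It follows that $(G,\rho)$ satisfies \eqref{Q} (resp.\
\eqref{F}). The identity map $(G,d) \ra (G,\rho)$ now contradicts Theorem
\ref{main}.
\end{proof}

\end{document}
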